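# Level correlations near the Heisenberg time in chaotic networks with time reversal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller expressed the oscillating part of the two-point level correlation function $R$ of a chaotic system through the diagonal part $C_{\rm diag}$ of the autocorrelation function of its spectral determinant. His derivation is heuristic and excludes time reversal symmetry. We prove a relation of this kind in all three Dyson classes, for networks of time reversal invariant cavities joined by arbitrary classically mixing couplings. In a spectrum of $D$ levels, the $m$-th harmonic of $R$ has an amplitude proportional to $D^{2-4m^2/\beta}|C_{\rm diag}|^{2m^2}$. Only $m=1$ occurs for $\beta=1,2$, and only $m=1,2$ for $\beta=4$. All other harmonics vanish to every order in $1/D$. This establishes, for these networks, the orthogonal and symplectic predictions of Andreev and Altshuler.

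## I. Introduction

The spectra of classically chaotic systems are expected to obey random matrix statistics [1]. Berry [2] explained the initial growth of the form-factor $K$, the Fourier transform of $R$, by pairing each periodic orbit with itself. This diagonal approximation also shows that $K$ is not universal before the ergodic time. Andreev and Altshuler [3] found that the system specific features return at the Heisenberg time, where they smooth the singularity of the random matrix form-factor. Bogomolny and Keating [4] reached a similar conclusion from periodic orbits.

Miller [5] traced this echo to the spectral determinant. Let $\bar d$ be the mean level density and $\gamma$ the weighted density of composite orbits. A probabilistic sieve for the orbits led him to

$$R_{\rm off}(\varepsilon)=\frac{\cos(2\pi\bar d\varepsilon)}{2\pi^2\gamma^2}\,|C_{\rm diag}(\varepsilon)|^2,\qquad \varepsilon\ne0. \tag{1}$$

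The argument requires a large magnetic flux. With time reversal symmetry, off-diagonal orbit pairs contribute well before the Heisenberg time [6], and the separation of time scales that he uses is lost.

We consider unitary evolution operators with $D=2\pi\bar d$ levels and Dyson index $\beta$. For the networks defined below we prove that the oscillating part of $R$ at level distance $\theta$ is

$$R_{\rm osc}(\theta)\simeq\sum_m\frac{a_{\beta m}}{2\pi^2}\,D^{2-\sigma}\cos(mD\theta)\left|\frac{C_{\rm diag}(e^{i\theta})}{\gamma}\right|^{2m^2},\qquad \sigma=\frac{4m^2}{\beta}. \tag{2}$$

Each harmonic is obtained to leading order, and the complete list is:

| $\beta$ | $m$ | $\sigma$ | $a_{\beta m}$ |
|---|---|---|---|
| 1 | 1 | 4 | $4$ |
| 2 | 1 | 2 | $1$ |
| 4 | 1 | 1 | $\pi/4$ |
| 4 | 2 | 4 | $1/4$ |

The case $\beta=2$ is Eq. (1), and the flux need not be large. Our main concern is $\beta=1,4$. For $\beta=1$ the echo has size $D^{-2}$ in a form-factor of size $D$, so a proof of universality is far too coarse to detect it.

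The argument has five steps.

1. We expand $|{\rm Tr}\,U^n|^2$ in Jack polynomials.
2. The network average of each polynomial is at most its value for decoupled cavities, times the cosine of an angle between two subspaces.
3. Classical mixing makes this cosine exponentially small in the degree of the polynomial.
4. The components of low degree are controlled by deformations of the unit circle, which shift the time argument of the universal form-factor.
5. Components of fixed degree see only the short orbits. These are Gaussian, and their contributions add up to $C_{\rm diag}$.

The form of Eq. (2) was predicted for diffusive grains by a saddle point treatment of the $\sigma$-model [3], and extended to chaotic systems in [7]. Resummed orbit expansions give the universal oscillations [8] and the reappearance of relaxation rates [9]. The picture of a universal spectrum with a slowly fluctuating density, which underlies step 4, comes from [10]. Zirnbauer [11] treated unitary disorder by supersymmetry. None of these derivations controls its errors. The rigorous results on non-universal correlations that we know concern smoothed statistics, in which the oscillations are invisible [12]. We know of no earlier proof of the orthogonal or symplectic echo in a system with nontrivial relaxation modes.

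Step 3 is related to Casimir bounds for random walks on the unitary group [13] and uses the idea of Combes and Thomas [14]. Integration by parts as in steps 4 and 5 is standard [15].

Sections II and III contain the definitions. Section IV gives the estimates, Sec. V states and proves the theorem, and Sec. VI discusses its scope. Three computations are placed in appendices.

## II. Definitions related to the network and its spectrum

Take two families of $M$ cavities, each cavity having $N$ channels. Put $\mathcal N=MN$. Let $I_a$ project $\mathbb C^{\mathcal N}$ on the $a$-th block, and let $\mathcal K=U(N)^M$ be the group of block diagonal unitary matrices.

Time reversal acts as $g^\sharp=g^T$ without spin. With spin, $N$ is even and $g^\sharp=\Omega g^T\Omega^{-1}$, where $\Omega$ is a direct sum of blocks $i\sigma_y$. The scattering matrices of the two families are

$$S_1=k_1k_1^\sharp,\qquad S_2=k_2^\sharp k_2,$$

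with $k_1,k_2$ independent and Haar distributed in $\mathcal K$. Thus each cavity belongs to the circular orthogonal or symplectic ensemble.

A wave goes from the first family to the second through a deterministic unitary matrix $V_1$, and returns through $V_2^\sharp$. The evolution operator is

$$U=S_1V_2^\sharp S_2V_1 . \tag{3}$$

It is conjugate to $g_2^\sharp g_1$, where $g_i=k_2V_ik_1$. Time reversal symmetry means $V_1=V_2$.

The classical dynamics is described by the $M\times M$ matrices

$$(P_{ij})_{ab}=\frac1N{\rm Tr}(I_aV_iI_bV_j^\dagger). \tag{4}$$

The matrices $P_{11}$ and $P_{22}$ are doubly stochastic. We fix $M$, let $N\to\infty$, and assume that the $P_{ij}$ converge. We keep the same letters for the limits.

The *mixing assumption* is that $1$ is a simple singular value of $P_{11}$ and of $P_{22}$. In other words, the classical network is connected. We treat three cases:

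- $\beta=1$: $V_1=V_2$, without spin;
- $\beta=4$: $V_1=V_2$, with spin;
- $\beta=2$: $\|P_{12}\|<1$, with or without spin.

Nothing else is assumed about $V_1,V_2$. For example, a ring of $2M$ cavities with equal links and Aharonov–Bohm phase $\phi$ has $\|P_{12}\|=\max_l|\cos((\pi l+\phi)/M)|$. It has $\beta=2$ for every fixed $\phi\notin\pi\mathbb Z$.

Set $\nu=2$ for $\beta=4$ and $\nu=1$ otherwise, and put $\alpha=2/\beta$. Counting Kramers pairs once, $U$ has $D=\mathcal N/\nu$ eigenvalues $z_j$. Define

$$p_n=\sum_jz_j^n,\qquad K(n)=\mathbb E|p_n|^2,\qquad R(\theta)=\frac1{4\pi^2}\sum_{n\ne0}K(n)e^{-in\theta}.$$

The Heisenberg time is $n=D$.

We write $\langle\cdot\rangle$ for the average over Dyson's circular ensemble with index $\beta$ and $D$ levels. Also $\langle F,G\rangle=\langle\bar FG\rangle$, $\|F\|^2=\langle|F|^2\rangle$ and $K_\beta(n)=\|p_n\|^2$. The letters $C,\kappa$ denote positive constants independent of $N$, which is always large.

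Haar measure on a product of copies of $U(N)$, with the Hilbert–Schmidt metric, obeys a logarithmic Sobolev inequality and the resulting concentration bound [16]:

$${\rm Ent}\,f^2\le\frac CN\,\mathbb E|\nabla f|^2,\qquad \mathbb E\,e^{f-\mathbb Ef}\le e^{C\,{\rm Lip}(f)^2/N}. \tag{5}$$

## III. Definitions related to the spectral determinant

The spectral determinant is $\prod_j(1-xz_j)=\sum_n(-x)^ne_n$. The Fourier coefficients of its autocorrelation function [17] are

$$K^\zeta(n)=\mathbb E|e_n|^2=K^\zeta(D-n).$$

The short orbits are described by the diffuson $Q=P_{22}^TP_{11}$ and the Cooperon $Q_c=P_{12}^\dagger P_{12}$. These coincide for $\beta=1,4$.

**Lemma 1.** *The joint moments of any fixed number of $p_1,p_2,\dots$ converge to those of independent circular complex Gaussians with variances $kv_k$, where*
$$v_k=\nu^{-2}\,({\rm Tr}\,Q^k+{\rm Tr}\,Q_c^k).$$

The proof is in Appendix A. The circular ensemble has the same property with $v_k=\alpha$ [18].

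The determinant equals $\exp(-\sum_kp_kx^k/k)$. Hence $K^\zeta(n)$ has a limit $K^\zeta_{\rm diag}(n)$ for each fixed $n$, and

$$C_{\rm diag}(z)\equiv\sum_nK^\zeta_{\rm diag}(n)z^n=\exp\sum_k\frac{v_kz^k}k=\big[\det(1-zQ)\det(1-zQ_c)\big]^{-1/\nu^2}. \tag{6}$$

By our assumptions $u_k=v_k-\alpha$ decays exponentially. The function

$$G(z)=(1-z)^\alpha C_{\rm diag}(z)=\exp\sum_k\frac{u_kz^k}k \tag{7}$$

is therefore analytic and nonzero in a disc of radius larger than one. We define $\gamma=G(1)$.

## IV. Group theory of the time scale separation

Let $\lambda_1\ge\dots\ge\lambda_D$ be integers, and call $|\lambda|=\sum|\lambda_i|$ the *degree*. Let $J_\lambda$ be the monic Jack polynomial with parameter $\alpha$, extended to negative entries by $J_{\lambda+(1^D)}=e_DJ_\lambda$. We use four standard facts [19].

**(J1)** The $J_\lambda$ are orthogonal in the circular ensemble, with
$$\|J_\lambda\|^2=\prod_{i<j}\frac{f(\lambda_i-\lambda_j+\frac\beta2(j-i))}{f(\frac\beta2(j-i))},\qquad f(x)=\frac{\Gamma(x+\frac\beta2)\Gamma(x+1-\frac\beta2)}{\Gamma(x)\Gamma(x+1)} .$$
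They diagonalize the operator $\mathcal H$ defined by $\langle\Psi,\mathcal HF\rangle=\sum_j\langle z_j\partial_j\Psi,z_j\partial_jF\rangle$. The eigenvalues are $\sum\lambda_i^2+\frac\beta2\sum_{i<j}(\lambda_i-\lambda_j)$.

**(J2)** The span $\mathcal F_t$ of the $J_\lambda$ with $|\lambda|\le t$ is also spanned by the products $p_{k_1}\cdots p_{k_l}$ with $k_i\ne0$ and $\sum|k_i|\le t$. These form a basis if $t\le D$. We write $F^{(t)}$ for the part of the Jack expansion of $F$ with $|\lambda|=t$.

**(J3)** Define $q_r$ by $\sum q_rx^r=\prod(1-xz_j)^{-\beta/2}$. It is a positive multiple of $J_{(r)}$, and $e_r=J_{(1^r)}$. Multiplication by $e_r$ adds a vertical strip to $\lambda$, and multiplication by $q_r$ adds a horizontal strip. Their conjugates remove strips.

The product $J_\lambda J_\mu$ contains $J_{\lambda+\mu}$ with coefficient one. For $r\ge r'$, the product $q_rq_{r'}$ contains $J_{(r,r')}$ with coefficient
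$$\prod_{\rm boxes}\frac{\alpha\,{\rm arm}+{\rm leg}+1}{\alpha\,{\rm arm}+{\rm leg}+\alpha}.$$

**(J4)** The $J_\lambda$ are spherical functions. There are an irreducible representation $\rho$ and a unit vector $o$ such that
$$J_\lambda(g_2^\sharp g_1)=J_\lambda(1)\,(o,\rho(g)o),\qquad J_\lambda(1)>0 .$$
For $\beta=1,4$ the group is $U(\mathcal N)$ and $g=g_1=g_2$. The highest weight is $2\lambda$ for $\beta=1$, and $\lambda$ with each entry repeated for $\beta=4$.

For $\beta=2$ the group is $U(\mathcal N)^2$ and $g=(g_1,g_2)$. It acts on matrices by $Z\mapsto\rho_\lambda(g_1)Z\rho_\lambda(g_2^\sharp)$, with $o\propto1$, so both factors have highest weight $\lambda$.

In all cases, products of the $J_\lambda$ have nonnegative Jack coefficients.

Let $\Pi$ be the projector on the vectors fixed by $\mathcal K$, which is embedded diagonally when there are two factors. Write $V$ for $V_1$ or $(V_1,V_2)$ accordingly. Fix a constant $A$.

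**Lemma 2.** *If $\sum\lambda_i=0$ and $|\lambda|\le AD$, then $\|\Pi\rho(V)\Pi\|\le Ce^{-\kappa|\lambda|}$.*

The proof is in Appendix B.

Averaging (J4) gives $\mathbb EJ_\lambda=J_\lambda(1)(\Pi o,\rho(V)\Pi o)$. Let $\mathbb E_0$ be the average with $V_1=V_2=1$, that is, for decoupled cavities. Then

$$\mathbb E_0J_\lambda=J_\lambda(1)\|\Pi o\|^2\ge0,\qquad |\mathbb EJ_\lambda|\le\|\Pi\rho(V)\Pi\|\;\mathbb E_0J_\lambda . \tag{8}$$

To use this we must bound $\mathbb E_0J_\lambda$ for the shapes that occur. Call $\lambda$ *thin* if $\sum\lambda_i=0$, $\lambda_3\le2$ and $\lambda_{D-2}\ge-2$.

**Lemma 3.** *The function $|p_n|^2$ is a combination of thin $J_\lambda$ with $|\lambda|\le2n$. If $\lambda$ is thin and $|\lambda|\le AD$, then $|\mathbb EJ_\lambda|\le Ce^{-\kappa|\lambda|}$. If $F$ is a combination of such $J_\lambda$, then*
$$|\mathbb EF^{(t)}|\le Ce^{-\kappa t}\|F^{(t)}\| . \tag{9}$$

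*Proof.* Put $E(x)=\prod(1-xz_j)$, so that $\sum_{n\ge1}p_nx^n=-xE'/E$. For $\beta=1,2,4$ respectively, $1/E$ equals $(E^{-\beta/2})^2$, $E^{-\beta/2}$ and $E\cdot E^{-\beta/2}$. So $p_n$ is a combination of products of at most two $q$'s and two $e$'s. By (J3) these contain only shapes with $\lambda_3\le2$. Multiplication by $\bar p_n$ can only lower the entries. The condition on $\lambda_{D-2}$ follows by conjugation.

Now let $\lambda$ be thin, of degree $t\ge1$. Its positive part consists of two columns, of lengths $c,c'$, followed by two rows, of lengths $r,r'$. Put $F_+=e_ce_{c'}q_rq_{r'}$, and form $F_-$ from the negative part in the same way.

Each box factor in (J3) is at least $({\rm arm}+1)/({\rm arm}+2)$. Hence $F_+\bar F_-$ contains $J_\lambda$ with coefficient at least $(t+1)^{-4}$. Its other coefficients are nonnegative, so Eq. (8) gives
$$\mathbb E_0J_\lambda\le(t+1)^4\,\mathbb E_0F_+\bar F_- .$$

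The function $F_+\bar F_-$ is a Taylor coefficient, of total order $t$, of $e^Y$. Here $Y$ is a sum of eight terms ${\rm const}\cdot\sum_j\log(1\pm x_iz_j^{\pm1})$. On $|x_i|=1-\eta$, the function ${\rm Re}\,Y$ has mean zero and Lipschitz constant $C\sqrt N/\eta$. Equation (5) and Cauchy's estimate, with $\eta=t^{-1/3}/2$, give
$$\mathbb E_0F_+\bar F_-\le(1-\eta)^{-t}e^{C/\eta^2}\le e^{Ct^{2/3}} .$$
Together with Eq. (8) and Lemma 2, this bounds $\mathbb EJ_\lambda$.

Finally, $(\log f)'=O(x^{-2})$ for $x\ge\beta/2$, so (J1) gives
$$\big|\log\|J_\lambda\|\big|\le C\sum_{d\ge1}d^{-2}\sum_i\min(d,\lambda_i-\lambda_{i+d}).$$
The inner sum is at most $2t$. It is also at most $8d$, because at most four terms involve the rows $1,2,D-1,D$ and the others telescope. Thus $\|J_\lambda\|\ge(t+1)^{-C}$. There are at most $(t+1)^8$ thin shapes of degree $t$, and Eq. (9) follows with a smaller $\kappa$. ∎

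It remains to control $\|F^{(t)}\|$. For $k\ne0$ introduce the derivations

$$L_k=\frac1D\sum_jz_j^{k+1}\partial_j,\qquad L_kp_n=\frac nD\,p_{n+k},\qquad p_0=D. \tag{10}$$

A *word* $L_{\bf k}=L_{k_l}\cdots L_{k_1}$ has length $l$ and weight $\sum|k_i|$. The empty word is allowed.

**Lemma 4.** *(i) For a word of weight $w$, the average $\langle L_{\bf k}F\rangle$ depends only on the $F^{(t)}$ with $t\le w$.*

*(ii) Let $t\le D^{1/3}$. If $|\langle L_{\bf k}F\rangle|\le b^l\epsilon$ for all words of weight at most $t$, then $\|F^{(t)}\|\le\epsilon\,e^{4b\sqrt t}$.*

*Proof.* For $k>0$, integration by parts gives $D\langle L_kF\rangle=-\langle Y_kF\rangle$, where
$$Y_k=kp_k+\frac\beta2\Big[(D-k)p_k+\sum_{j=1}^{k-1}p_jp_{k-j}\Big].$$
The case $k<0$ follows by conjugation. Hence the adjoint $L_k^\dagger$ maps $\mathcal F_t$ into $\mathcal F_{t+|k|}$. Since $\langle L_{\bf k}F\rangle=\langle L_{\bf k}^\dagger1,F\rangle$, this proves (i).

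For (ii), let $t\ge1$. The eigenvalues of $\mathcal H$ in degree $t$ lie between $tD/4$ and $3tD$.

The circular ensemble is a Lipschitz image of Haar measure, so it inherits Eq. (5). This gives $\langle e^{\kappa|p_j|^2/j^2}\rangle\le2$, and ${\rm Ent}|\Psi|^2\le Ct$ for normalized $\Psi\in\mathcal F_t$. The entropy inequality $\langle h|\Psi|^2\rangle\le{\rm Ent}|\Psi|^2+\log\langle e^h\rangle$ then yields
$$\|p_j\Psi\|\le C|j|\sqrt t\,\|\Psi\|\qquad(j\ne0,\ \Psi\in\mathcal F_t).$$

Put $\Phi=F^{(t)}$ and $\Phi_k=k\,\partial\Phi/\partial p_k\in\mathcal F_{t-|k|}$. Then $z_j\partial_j\Phi=\sum_kz_j^k\Phi_k$. We compute $\mathcal E=\langle\Phi,\mathcal H\Phi\rangle=\langle\Phi,\mathcal HF\rangle$ in two ways:
$$\mathcal E=\sum_{k,k'}\langle\Phi_k,p_{k'-k}\Phi_{k'}\rangle\ge(D-Ct^{5/2})\sum_k\|\Phi_k\|^2\ge\frac D2\sum_k\|\Phi_k\|^2,$$
$$\mathcal E=D\sum_k\langle\Phi_k,L_{-k}F\rangle .$$
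The Cauchy–Schwarz inequality and $\mathcal E\ge tD\|\Phi\|^2/4$ give
$$t\,\|F^{(t)}\|^2\le8\sum_{0<|k|\le t}\ \sum_{u\le t-|k|}\|(L_kF)^{(u)}\|^2 .$$

The function $L_kF$ satisfies the hypothesis up to weight $t-|k|$, with $b\epsilon$ in place of $\epsilon$. By induction $\|F^{(t)}\|^2\le x_t\epsilon^2$, where
$$x_0=1,\qquad tx_t=16b^2\sum_{u<t}(t-u)x_u .$$
This recursion means $\sum x_ty^t=\exp[16b^2y/(1-y)]$. Taking $y=e^{-4b/\sqrt t}$ gives $x_t\le e^{8b\sqrt t}$. ∎

## V. The form-factors close to the Heisenberg time

Write $\nabla f(n)=f(n+1)-f(n)$ and $\delta^4f(n)=\nabla^4f(n-2)$. The symbol $\oint$ denotes the mean over $z=e^{i\theta}$. We call the values of $m$ in the table of Sec. I *singular*.

The universal form-factors have the following properties, derived in Appendix C.

- **(U1)** For $n/D$ in a compact subset of $(0,\infty)$ free of singular points, $\nabla^iK_\beta(n)=O(D^{1-i})$ for each $i\ge0$.
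- **(U2)** Uniformly for $|n-mD|\le D/3$, we have $\nabla^4K_\beta=O(D^{2-\sigma})$, and $D^{i-4}\nabla^iK_\beta=o(D^{2-\sigma})$ for $i\le3$. Also $\nabla K_4=O(D)$.
- **(U3)** For fixed $j$,
$$D^{\sigma-2}\delta^4K_\beta(mD+j)\to a_{\beta m}\oint|1-z|^{4-\sigma}z^j,\qquad \frac{K_4(D+j)-K_4(D)}D\to\frac\pi4\oint\frac{z^j-1}{|1-z|}.$$

**Theorem.** *For the networks of Sec. II, the following hold as $N\to\infty$.*

*(a) For each singular $m$ and each fixed integer $j$,*
$$D^{\sigma-2}\,\delta^4K(mD+j)\to a_{\beta m}\oint|1-z|^4\left|\frac{C_{\rm diag}(z)}\gamma\right|^{2m^2}z^j . \tag{11}$$
*The left side is bounded uniformly for $|j|\le D/4$.*

*(b) For $n/D$ in a compact subset of $(0,\infty)$ free of singular points, $K(n)=K_\beta(n)+O(1)$, and $\nabla^rK(n)=O(D^{1-r})$ for every $r$.*

*(c) For $\beta=4$ and fixed $j$,*
$$\frac{K(D+j)-K_4(D+j)}D\to\frac\pi4\oint\left(\left|\frac{C_{\rm diag}(z)}\gamma\right|^2-\frac1{|1-z|}\right)z^j . \tag{12}$$

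*(d) Let $h_n=\Gamma(n+\alpha)/(\Gamma(\alpha)\,n!)$. Uniformly for $0\le n\le D/2$,*
$$K^\zeta(n)=\frac{h_nh_{D-n}}{h_D}\left[\frac{K^\zeta_{\rm diag}(n)}{h_n}+o(1)\right]. \tag{13}$$
*The ratio $K^\zeta_{\rm diag}(n)/h_n$ tends to $\gamma$ as $n\to\infty$.*

*Proof. Bounds.* Take $n\asymp D$ with $n\le AD$, and a word of weight at most $t\le D^{1/3}$. By Eq. (10), each letter acts on one of the two factors of $p_np_{-n}$. The average vanishes unless $\sum k_i=0$, and in that case

$$\langle L_{\bf k}|p_n|^2\rangle=\sum_{\omega\subset\{1,\dots,l\}}c_\omega(n)\,K_\beta\Big(n+\sum_{i\in\omega}k_i\Big). \tag{14}$$

The coefficient $c_\omega(n)$ is a product of $l$ factors $(\pm n+{\rm const})/D$. The sign is plus for $i\in\omega$, and each constant is at most $t$ in modulus. Therefore
$$|\nabla^ic_\omega|\le l^i(A+1)^lD^{-i}.$$
The two possible factors at step $i$ add up to $(k_1+\dots+k_{i-1})/D$, whatever the earlier choices. This is zero for $i=1$, so $\sum_\omega c_\omega=0$ for every nonempty word.

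By the discrete Leibniz rule, Lemma 4(ii) applies with a constant $b$ to

$$\begin{aligned}F&=\nabla^r|p_n|^2, & \epsilon&=C_r\max_{i\le r}D^{i-r}|\nabla^iK_\beta|,\\ F&=|p_n|^2-K_\beta(n), & \epsilon&=t\max|\nabla K_\beta| .\end{aligned} \tag{15}$$

The maxima run over times within $D^{1/3}+r$ of $n$. Combining this with Eq. (9), we obtain

$$|\mathbb EF^{(t)}|\le C\epsilon\,e^{-\kappa t/2}\qquad(t\le D^{1/3}). \tag{16}$$

Since $\|F\|=O(D^2)$, Eq. (9) shows that all higher degrees together contribute $O(D^2e^{-\kappa D^{1/3}})$. Summing over $t$ and using (U1) and (U2), we obtain (b) and the uniform bound in (a).

*Limits.* Define operators $\mathcal W_s$ by
$$\sum_{s\ge0}y^s\mathcal W_s=\prod_{k\ge1}\exp\Big(-y^k\frac{u_k}k\,L_kL_{-k}\Big),$$
with the factors in a fixed order. Each $\mathcal W_s$ is a combination of words of weight $2s$ with $\sum k_i=0$.

Fix $s_0$. On polynomials of bounded degree, Eq. (10) gives $L_k=-k\,\partial/\partial p_{-k}+O(1/D)$. Thus on $\mathcal F_{2s_0}$ the sum $\sum_{s\le s_0}\mathcal W_s$ tends to
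$$\exp\sum_{k\ge1}ku_k\frac{\partial^2}{\partial p_k\,\partial p_{-k}} .$$
Inside a Gaussian average, this operator changes the variance of $p_k$ from $k\alpha$ to $kv_k$. The Gram matrix of the basis (J2) has a nondegenerate Gaussian limit. Lemma 1 therefore gives, uniformly in $\Psi\in\mathcal F_{2s_0}$,

$$\mathbb E\Psi=\sum_{s\le s_0}\langle\mathcal W_s\Psi\rangle+o(\|\Psi\|). \tag{17}$$

Take $F=\delta^4|p_n|^2$ at $n=mD+j$, and $\Psi=\sum_{t\le2s_0}F^{(t)}$. Then $\|\Psi\|=O(D^{2-\sigma})$ by Lemma 4(ii). By Lemma 4(i) we may replace $\Psi$ by $F$ in the sum in Eq. (17). Equation (16) bounds the omitted degrees, so
$$D^{\sigma-2}\,\mathbb EF=\sum_{s\le s_0}D^{\sigma-2}\langle\mathcal W_sF\rangle+o(1)+O(e^{-\kappa s_0}).$$

For a fixed word, $c_\omega\to(-1)^{l-|\omega|}m^l$. By (U2), the terms in which a difference falls on $c_\omega$ are negligible. Equation (14) and (U3) then give
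$$D^{\sigma-2}\langle L_{\bf k}F\rangle\to a_{\beta m}\oint|1-z|^{4-\sigma}z^j\prod_im\,(z^{k_i}-1).$$
So each $-L_kL_{-k}$ contributes a factor $m^2(z^k+z^{-k}-2)$. The sum over $s$ produces
$$\exp\Big[m^2\sum_k\frac{u_k}k(z^k+z^{-k}-2)\Big]=\left|\frac{G(z)}\gamma\right|^{2m^2}. \tag{18}$$
This series in $s$ converges uniformly in $z$, because $u_k$ decays exponentially. Let $s_0\to\infty$ and use $2m^2\alpha=\sigma$ to obtain Eq. (11).

For (c), repeat the argument with $F=|p_n|^2-K_4(n)$ and $n=D+j$. Now $\epsilon=O(tD)$ in Eq. (15), and the empty word contributes nothing. For any other word, $\sum c_\omega=0$ and (U3) give
$$D^{-1}\langle L_{\bf k}F\rangle\to\frac\pi4\oint\frac{z^j\prod_i(z^{k_i}-1)}{|1-z|}.$$
The terms $s\ge1$ sum to Eq. (18) minus one. The convergence remains uniform after division by $|1-z|$, since the exponent is $O(|1-z|^2)$. This proves Eq. (12).

*The determinant.* Let $\lambda(k)=(1^k,0^{D-2k},(-1)^k)$. By (J3), $|e_n|^2$ is a combination of the $J_{\lambda(k)}$ with $k\le n$.

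The coefficient of $J_\lambda$ in $e_nJ_\mu$ is a product over the pairs $i<i'$ with $\lambda_i=\mu_i$ and $\lambda_{i'}=\mu_{i'}+1$. Each factor depends only on $i'-i$ and $\mu_i-\mu_{i'}$ [19, Sec. VI.6]. For $J_\mu=\bar e_n$ and $\lambda=\lambda(k)$, only the middle $D-2k$ rows enter.

The coefficient thus equals the circular ensemble average of $|e_{n-k}|^2$ for $D-2k$ levels. For $D$ levels, $\langle|e_n|^2\rangle=h_nh_{D-n}/h_D$ [20]. Hence
$$K^\zeta(n)=\sum_{k\le n}\frac{h_{n-k}\,h_{D-n-k}}{h_{D-2k}}\;\mathbb EJ_{\lambda(k)} .$$

Letting $D\to\infty$ at fixed $n$ shows that $\mathbb EJ_{\lambda(k)}$ tends to the coefficient of $z^k$ in $G$. After division by $h_nh_{D-n}/h_D$, the $k$-th term is at most $C(k+1)^3e^{-\kappa k}$, by Lemma 3. Dominated convergence gives (d). ∎

The theorem gives a precise meaning to Eq. (2). Let $\varphi(\theta)$ be smooth and periodic, and let it vanish near $\theta=0$. Write $\varphi=|1-z|^4\sum_j\varphi_jz^j$. Then
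$$\int_0^{2\pi}R\,\varphi\,e^{imD\theta}\,d\theta=\frac1{2\pi}\sum_j\varphi_j\,\delta^4K(mD+j),$$
where the term $K(0)$ is omitted. The $\varphi_j$ decay faster than any power and $K\le D^2$. Part (a) therefore implies

$$D^{\sigma-2}\int_0^{2\pi}R\,\varphi\,e^{imD\theta}\,d\theta\to\frac{a_{\beta m}}{4\pi^2}\int_0^{2\pi}\varphi\left|\frac{C_{\rm diag}}\gamma\right|^{2m^2}d\theta . \tag{19}$$

Dividing $\varphi$ by $(z-1)^r$ instead, part (b) shows that the integral is $O(D^{-r})$ for every $r$ at any nonsingular frequency $n\sim xD$, $x>0$. In particular, there is no echo at the Heisenberg time of a single cavity, and no second harmonic for $\beta=1$.

As an example take $M=2$, and let $Q$ have eigenvalues $1$ and $\xi$. For $\beta=1$, Eq. (11) becomes
$$D^2\delta^4K(D+j)\to4\Big(\frac{1-\xi}{1+\xi}\Big)^2\Big(|j|+\frac{1+\xi^2}{1-\xi^2}\Big)\xi^{|j|}.$$
The universal spike $4\delta_{j0}$ is spread over the classical relaxation time. For $\beta=4$, Eq. (12) shows that the peak is lowered:
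$$K(D)=K_4(D)-\frac D4\log\frac{1+\xi}{1-\xi}+o(D).$$

## VI. Discussion and summary

Equation (19) shows that Miller's relation keeps its form under time reversal symmetry. The symmetry changes the constant, the power of $D$, and the power of the classical determinant inside $C_{\rm diag}$.

His separation of time scales is replaced by Eq. (13). The diagonal approximation for $K^\zeta$ acquires the universal factor $h_{D-n}/h_D$, which equals one only for $\beta=2$. The same equation identifies $\gamma$ as the ratio of $K^\zeta$ to its random matrix value at intermediate times.

If $Q$ has rank one and $\beta=1$, Eq. (2) at small $\theta$ gives the random matrix tail $\cos(2\pi s)/(2\pi^4s^4)$, where $s=D\theta/2\pi$ and $R$ is measured in units of $\bar d^2$. With further relaxation modes, the powers of the classical determinant agree with the prediction of [3].

The theorem has limits. It concerns an ensemble with a fixed number of cavities, and not an individual billiard. We give no rate in Eqs. (11)–(13). A flux that tends to zero as $N\to\infty$ is not covered. The short orbits here are Gaussian, so the effects of orbit repetitions discussed in [4] do not arise.

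Within this class, classical mixing alone determines the leading amplitude of every oscillating harmonic of $R$, in all three symmetry classes.

## Appendix A: Gaussian statistics of the short orbits

Consider the trace of a fixed product of matrices $S_i^{\pm1}$ and bounded deterministic matrices. It is $C\sqrt N$-Lipschitz, so by Eq. (5) its centered moments are bounded.

Call the product *unbalanced* if the net power of $S_1$ or of $S_2$ is nonzero. Its mean then vanishes by invariance under $S_i\to e^{i\phi}S_i$. An unbalanced trace is therefore $O(1)$ in all moments.

Let $S$ be $S_1$ or $S_2$. For block diagonal $X$, let $\partial_X$ be the derivation with $\partial_XS=XS+SX^\sharp$. Haar invariance gives $\mathbb E\,\partial_Xf=0$. The matrix units $X_{xy}$ of block $a$ satisfy

$$\sum_{x,y}(YX_{xy}Z)_{xy}={\rm Tr}(I_aY)\,{\rm Tr}(I_aZ),\qquad\sum_{x,y}(YX_{xy}^\sharp Z)_{xy}=\pm{\rm Tr}(I_aYI_aZ^\sharp). \tag{A1}$$

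*Propagation.* Let $\Gamma=WI_b\tilde W^{-1}$. Here $W$ and $\tilde W$ contain the same sequence of positive powers of $S_1,S_2$, separated by possibly different deterministic unitary matrices, and both begin with $S$. For bounded deterministic $Z$, use $\sum_{x,y}\mathbb E\,\partial_{X_{xy}}(\Gamma Z)_{xy}=0$.

The terms with $X^\sharp$ are single traces, so they are $O(N)$. Among the terms with $X$, the two outermost factors $S^{\pm1}$ give
$$N\,{\rm Tr}(I_a\Gamma Z)-{\rm Tr}(I_a\Gamma)\,{\rm Tr}(I_aZ).$$
All the others are products of unbalanced traces. Summing over $a$, we find
$$\mathbb E\,{\rm Tr}(\Gamma Z)=\sum_a\frac{{\rm Tr}(I_aZ)}N\,\mathbb E\,{\rm Tr}(I_a\Gamma)+O(1).$$

Since $I_a$ commutes with $S$, this identity removes one half-period at a time. With $\tilde U=S_1V_1^\sharp S_2V_2$, induction gives
$$\frac1N\mathbb E\,{\rm Tr}(I_aU^nI_bU^{-n})\to(Q^n)_{ab},\qquad\frac1N\mathbb E\,{\rm Tr}(I_aU^nI_b\tilde U^{-n})\to(Q_c^n)_{ab}. \tag{A2}$$

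*Moments.* Put $t_k={\rm Tr}\,U^k$ and take $S=S_1$. Then $\partial_Xt_k=k\,{\rm Tr}\,X(U^k+\tilde U^k)$ for every integer $k$. Let $F$ be a polynomial in the $t_k$, $k\ne0$, and let $n>0$. Apply Eq. (A1) to $\sum_{x,y}\mathbb E\,\partial_{X_{xy}}[(U^n)_{xy}F]=0$. This gives
$$N\,\mathbb E[{\rm Tr}(I_aU^n)F]+\sum_kk\,\mathbb E\Big[\frac{\partial F}{\partial t_k}\,{\rm Tr}\big(I_aU^nI_a(U^k+\tilde U^k)\big)\Big]=O(1).$$
Only $k=-n$ is balanced. Equation (A2) and concentration yield
$$\mathbb E[t_nF]=n\,({\rm Tr}\,Q^n+{\rm Tr}\,Q_c^n)\,\mathbb E\frac{\partial F}{\partial t_{-n}}+o(1).$$
This is Wick's recursion. Since $p_n=t_n/\nu$, Lemma 1 follows. ∎

## Appendix B: The angle between the invariant subspaces

We prove Lemma 2. The indices $i,j$ label the one or two factors of the group, and $\rho_i$ is the Lie algebra action of factor $i$. Let $\Lambda$ be the highest weight of a factor, and put $s=|\Lambda|$. Then $|\lambda|\le s\le CN$, and we may assume $s>0$.

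Each factor has Casimir eigenvalue $\sum\Lambda_x^2+\sum_{x<y}(\Lambda_x-\Lambda_y)$. Since $\sum\Lambda_x=0$, the total Casimir $c$ obeys $\mathcal Ns/2\le c\le CNs$.

We first bound $\|\Pi\rho(W)\Pi\|$ for a group element $W$ whose matrices (4) satisfy
$$\Big|(P_{ij}(W))_{ab}-\frac{\delta_{ij}}M\Big|\le\eta, \tag{B1}$$
where $\eta$ is a small constant depending on $M$.

Let $X$ run over an orthonormal basis of Hermitian block diagonal matrices. Put $\rho(X)=\sum_i\rho_i(X)$ and
$$\Delta=\sum_X\rho(X)^2,\qquad B=\rho(W)\Delta\rho(W)^{-1}.$$
Then $0\le B\le2c$.

Introduce the operator valued matrices $\mathsf E^i$ with entries $\mathsf E^i_{xy}=\rho_i(X_{yx})$, where $X_{yx}$ are now all the matrix units. Their eigenvalues are among the numbers $\Lambda_x+1-x$, so $\|\mathsf E^i\|\le CN$. Writing ${\rm tr}$ for the trace over matrix indices, we have
$$B=\sum_{i,j,b}{\rm tr}\big(Y_b^{ji}\,\mathsf E^i\,Y_b^{ij}\,\mathsf E^j\big),\qquad Y_b^{ij}=W_iI_bW_j^\dagger . \tag{B2}$$

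*The average of $B$.* Let $\bar B$ be the average of $B$ under conjugation by $SU(N)^M$. The off-diagonal blocks and the traceless diagonal blocks are inequivalent irreducible modules of this group.

By Schur's lemma, the averaged map $Z\mapsto\sum_bY_b^{ij}ZY_b^{ji}$ is a scalar on each of them. Taking the trace on the block $(a,a')$, this scalar is
$$(P_{ij}P_{ij}^\dagger)_{aa'}+O(N^{-2})=\frac{\delta_{ij}}M+O(\eta+N^{-2}).$$
On the span of the $I_a$ the averaged quadratic form is nonnegative, and $\|\rho_i(I_a)\|\le s$. Thus
$$\bar B\ge\frac1{2M}\Big(c-\sum_{i,a}\frac{\rho_i(I_a)^2}N\Big)\ge\frac c{3M}. \tag{B3}$$

*Deviation from the average.* The commutator of $\rho(X)$ with a term ${\rm tr}(Y\mathsf E^iY'\mathsf E^j)$ of Eq. (B2) is
$${\rm tr}([X,Y]\mathsf E^iY'\mathsf E^j)+{\rm tr}([X,Y']\mathsf E^jY\mathsf E^i)+\delta_{ij}\,{\rm Tr}\,Y\;{\rm tr}([X,Y']\mathsf E^i).$$
The last term comes from reordering the generators.

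Each term has the form ${\rm tr}(X\mathsf N)$. For any vector $u$,
$$\sum_X\|{\rm tr}(X\mathsf N)u\|^2\le\sum_{x,y}\|\mathsf N_{xy}u\|^2 .$$
For $\mathsf N=\mathsf E^i$ the right side is at most $c\|u\|^2$. Multiplying $\mathsf N$ by a numerical contraction on either side does not increase it. Multiplying by $\mathsf E^j$ on the left, or by ${\rm Tr}\,Y$, costs a factor $CN^2$. Hence
$$\sum_X\|[\rho(X),B]u\|^2\le CN^2c\,\|u\|^2 .$$

Let $B_\tau$ be the average of $B$ under conjugation, taken with the heat kernel of $SU(N)^M$ at time $\tau$. Then $B_\infty=\bar B$ and
$$\partial_\tau B_\tau=-{\sum_X}'[\rho(X),[\rho(X),B_\tau]],$$
where the prime restricts the basis to traceless blocks.

This group has Ricci curvature $N/2$. Apply the Bakry–Émery gradient bound $|\nabla f_\tau|^2\le e^{-N\tau}\sup|\nabla f|^2$ [21] to $f(k)=\rho(k)B\rho(k)^{-1}u$. It gives
$${\sum_X}'\|[\rho(X),B_\tau]u\|^2\le e^{-N\tau}CN^2c\,\|u\|^2 .$$
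Integrating over $\tau$ and using the Cauchy–Schwarz inequality, we get
$$|(u,(B-\bar B)u)|\le C\sqrt c\,\|u\|\,(u,\Delta u)^{1/2}. \tag{B4}$$

*Exponential decay.* Define the *level* of an irreducible representation of $\mathcal K$ as the sum of the moduli of the entries of its highest weight. On levels up to $\ell$ we have $\Delta\le\ell(\ell+N)$. By Eqs. (B3) and (B4), there is a constant $\kappa_0>0$ such that
$$(u,Bu)\ge\frac c{4M}\|u\|^2$$
for all $u$ supported on levels up to $\kappa_0s$.

One generator changes the highest weight by a root or by zero. So $B$ changes the level by at most four.

Let $w$ lie in the range of $\rho(W)\Pi$, so that $Bw=0$. Let $w_\ell$ be its part with level at most $4\ell$. Then $w_0=\Pi w$ and $(w_\ell,Bw_{\ell+1})=0$. Put $d=w_{\ell+1}-w_\ell$. For $4\ell\le\kappa_0s$, positivity of $B$ gives
$$\frac c{4M}\|w_\ell\|^2\le(w_\ell,Bw_\ell)\le(d,Bd)\le2c\|d\|^2 .$$
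Therefore $\|w_{\ell+1}\|^2\ge(1+\frac1{8M})\|w_\ell\|^2$. Iteration proves $\|\Pi\rho(W)\Pi\|\le Ce^{-\kappa s}$ under condition (B1).

*General couplings.* Put $T=\Pi\rho(V)\Pi$. Then $(T^\dagger T)^r$ is the mean of $\Pi\rho(W)\Pi$, where
$$W_i=V_i^\dagger k^{(1)}V_i\,k^{(2)}V_i^\dagger\cdots k^{(2r-1)}V_i$$
and the $k^{(\cdot)}$ are independent Haar elements of $\mathcal K$. Averaging them one by one shows that the mean of $P_{ij}(W)$ is $(P_{ij}^\dagger P_{ij})^r$.

By the assumptions of Sec. II, we can fix $r$ so that this mean satisfies Eq. (B1) with $\eta/2$. Each entry of $P_{ij}(W)$ is $C/\sqrt N$-Lipschitz. By Eq. (5), condition (B1) fails with probability at most $Ce^{-\kappa N^2}$. Hence
$$\|T\|^{2r}\le Ce^{-\kappa s}+Ce^{-\kappa N^2}.$$
Since $s\le CN$, Lemma 2 follows. ∎

## Appendix C: Singularities of the universal form-factors

Let $\psi$ be the digamma function. The exact form-factors are [20]

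$$K_1(n)=\begin{cases}2n-n\big[\psi(n+\frac{D+1}2)-\psi(\frac{D+1}2)\big],&n\le D,\\[2pt]2D-n\big[\psi(n+\frac{D+1}2)-\psi(n-\frac{D-1}2)\big],&n\ge D,\end{cases}$$

$$K_4(n)=\begin{cases}\frac n2+\frac n4\big[\psi(D+\frac12)-\psi(|n-D|+\frac12)\big],&n\le2D,\\[2pt]D,&n\ge2D,\end{cases}$$

and $K_2(n)=\min(n,D)$.

We have $\psi^{(i)}(x)=O(x^{-i})$ for $i\ge1$. So the $i$-th derivative of each branch is $O(D^{1-i})$ as long as the arguments of $\psi$ are of order $D$. This proves (U1). For $\beta=2$, (U2) and (U3) are immediate.

For $\beta=1$ the two branches agree at $n=D$ and $n=D\pm1$. At $n=D+2$ the second exceeds the first by $4/((D+1)(D+3))$.

For $\beta=4$ they agree at $n=2D$ and $n=2D\pm1$. At $n=2D-2$ the first exceeds the second by $1/((2D-1)(2D-3))$.

In both cases every difference of order at most three can be computed within one branch. The same holds for $\delta^4K_\beta(mD+j)$ when $j\ne0$. Thus
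$$\delta^4K_\beta(mD+j)=a_{\beta m}D^{-2}\delta_{j0}+O(D^{-3}),$$
and (U2) and (U3) follow for $\sigma=4$.

Near $n=D$ we have $K_4=O(D\log D)$, and all its differences are $O(D)$. The remaining limits follow from
$$\psi\big(|j|+\tfrac12\big)-\psi\big(\tfrac12\big)=\pi\oint\frac{1-z^j}{|1-z|}.$$
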